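\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\dd}{{\rm d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[A phase transition for slowdown]{A phase transition for the slowdown of multidimensional random walks in random environment with holding times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a ballistic random walk in an i.i.d.\ random environment on $\Z^d$, $d\ge2$, whose trap depths have a power law tail of index $\alpha>1$. The traps may come from random holding times or from a lack of uniform ellipticity. We show that the probability of moving at less than the typical speed has a phase transition at $\alpha=(d+1)/2$. Below this value, the quenched probability is almost surely asymptotic to the annealed one, which is $t^{1-\alpha+o(1)}$. Above it, the quenched decay is stretched exponential with exponent $(2\alpha-d-1)/(2\alpha+d-1)$, and is governed by a variational problem for a single trap. For Pareto holding times we also find the limit laws at and above the transition.
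\end{abstract}

\maketitle

\section{Introduction}
\subsection{Setting and preliminaries}
Let $d\ge 2$ and let $(\omega=\{(p(x,\cdot),\mu(x))\}_{x\in\Z^d},\P)$ be an i.i.d.\ family, where $p(x,\cdot)$ is a probability on the $2d$ unit vectors and $\mu(x)\in(0,\infty)$. The two components may depend on each other. Given $\omega$, let $(X,P^\omega_x)$ be the continuous time walk that jumps from $y$ to $y+e$ at rate $p(y,e)/\mu(y)$. The annealed law is $P_x=\E[P_x^\omega]$, and we omit the subscript when $x=0$.

We call $x_1=x\cdot e_1$ the \emph{level} of $x$. Let $T_k$ be the hitting time of level $k$, let $Z_k=X_{T_k}$, and let $H_x$ be the hitting time of $x$. We write $B(x,r)$ for the closed sup-norm ball and $\ell(B)$ for the total time spent in a set $B$. The Green function and the \emph{depth} of $x$ are
\[
\mathcal G(x,y)=E^\omega_x[\ell(y)],\qquad D(x)=\mathcal G(x,x)=\mu(x)G(x),
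\]
where $G(x)$ is the mean number of visits to $x$ under $P_x^\omega$. Given $H_x<\infty$, the quenched law of $\ell(x)$ is exponential with mean $D(x)$.

We recall the renewal structure of \cite{SZ99}, whose proof is unaffected by holding times. Call $k\ge0$ a regeneration level if the walk never goes below level $k$ after $T_k$. If the walk is transient in direction $e_1$, the hitting times of these levels cut it into \emph{pieces} numbered $0,1,2,\dots$, where piece $0$ is empty if $0$ is a regeneration level. Seen from their starting points, the pieces are independent under $P$, and those with $i\ge1$ have the same law. Let $Y_i$, $\tau_i$, $\Delta_i$ be the starting point, duration and displacement of piece $i$. Let $L_i=\Delta_i\cdot e_1$, and let $R_i$ be the largest distance of the piece from $Y_i$. We omit the index when $i=1$. Every $k\ge0$ is a regeneration level with the same probability $q=1/E[L]$.

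Our assumptions are the following.
\begin{itemize}
\item[(E)] $\E[p(0,e)^{-\eta}]<\infty$ for some $\eta>0$ and all $e$.
\item[(T$'$)] The walk is transient in direction $e_1$, and $E[\exp\{R_i^b\}]<\infty$ for $i=0,1$ and all $b<1$.
\item[(D)] $\P(D(0)>s)=s^{-\alpha+o(1)}$ as $s\to\infty$, for some $\alpha\in(1,\infty)$.
\end{itemize}
Here (T$'$) is Sznitman's ballisticity condition \cite{Szn02}. It concerns $p$ only, and the choice of $e_1$ is no loss of generality. Under (E) it can be checked on a finite box \cite{CR14}. There are two main examples.

\emph{Holding times.} Let $p$ be uniformly elliptic and satisfy (T$'$). Then the number of steps in a piece has all moments \cite{Szn02}, and hence so does $G(0)$. If $\mu$ is independent of $p$ and $\bar F(s)=\P(\mu(0)>s)$ is regularly varying with index $-\alpha$, then Breiman's lemma \cite{Bre65} gives (D), since
\begin{equation}\label{breiman}
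\P(D(0)>s)\sim\E[G(0)^\alpha]\bar F(s).
\end{equation}

\emph{Dirichlet environment.} Let $\mu\equiv1$ and let $p(0,\cdot)$ be Dirichlet with weights $(a_e)$. Suppose that (T$'$) holds and that $\alpha:=2\sum_ea_e-\max_e(a_e+a_{-e})>1$. Then (D) holds. The lower bound comes from $G(0)\ge(1-p(0,e)p(e,-e))^{-1}$. The upper bound holds because regeneration times have all moments of order less than $\alpha$ \cite{BRS16}.

Lemma~\ref{tail} below gives $E[\tau]<\infty$, so that $X_t/t\to v=E[\Delta]/E[\tau]$. Our subject is the \emph{slowdown} event
\[
\Sl_t=\{X_t\cdot e_1<ut\},\qquad u\in(0,v_1).
\]
We put $\theta=1-u/v_1$, the fraction of time that the walk has to lose.

\subsection{Results}
Let $x^\perp=x-x_1v/v_1$, viewed as a vector of $\R^{d-1}$, and set
\[
\Sigma=q\,{\rm Cov}(\Delta^\perp),\qquad \pi(x)=\Sigma^{-1/2}x^\perp,\qquad I(x)=\frac{|\pi(x)|^2}{2x_1}\quad(x_1>0).
\]
By ellipticity, the law of $\Delta$ charges $2e_1$ and every site of level $1$. So it is aperiodic, and $\Sigma$ is invertible. For a box $B$, let $\Lambda(B)$ be the spectral radius of $(\mathcal G(x,y))_{x,y\in B}$. With $B_t(x)=B(x,(\log t)^3)$, define
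\begin{equation}\label{Phi}
\Phi_t(u)=\min_{0<x_1\le ut}\left\{I(x)+\frac{(1-u/v_1)\,t}{\Lambda(B_t(x))}\right\}.
\end{equation}
The two terms are the costs of reaching a trap and of waiting there. Finally, let
\[
\gamma=\frac{2\alpha-d-1}{2\alpha+d-1},\qquad \chi=\frac{1+\gamma}2=\frac{2\alpha-1}{2\alpha+d-1}.
\]
We begin with the quenched estimate, which is the main result.

\begin{theorem}\label{quenched}
Assume {\upshape(E), (T$'$), (D)} and let $0<u_-<u<u_+<v_1$. The following hold $\P$-almost surely as $t\to\infty$.
\begin{itemize}
\item[(i)] If $\alpha<(d+1)/2$, then $P^\omega(\Sl_t)/P(\Sl_t)\to1$.
\item[(ii)] If $\alpha\ge(d+1)/2$, then $P^\omega(\Sl_t)=\exp\{-t^{\gamma+o(1)}\}$.
\item[(iii)] If $\alpha>(d+1)/2$, then
\[
(1-o(1))\Phi_t(u_+)\le-\log P^\omega(\Sl_t)\le(1+o(1))\Phi_t(u_-).
\]
Moreover the slowed walk is superdiffusive: for every $\delta>0$,
\[
P^\omega\Big(t^{\chi-\delta}\le\sup_{s\le t}|X_s^\perp|\le t^{\chi+\delta}\,\Big|\,\Sl_t\Big)\to1 .
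\]
\end{itemize}
\end{theorem}

The annealed probability has no such transition.

\begin{theorem}\label{annealed}
Under {\upshape(E), (T$'$), (D)},
\[
P(\Sl_t)\sim qut\,P(\tau>\theta t)=t^{1-\alpha+o(1)}.
\]
\end{theorem}

Neither theorem assumes regular variation. For independent holding times with a regularly varying tail, everything can be made explicit. In the critical case we use the following local limit theorem for the jump chain $\hat X$. If $p$ is uniformly elliptic and satisfies (T$'$), there is a positive mean-one function $\varrho(x)$ of the field $p$ seen from $x$ such that
\begin{equation}\label{LLT}
\lim_{j\to\infty}\sum_x\big|P^\omega(\hat X_j=x)-P(\hat X_j=x)\varrho(x)\big|=0\qquad\P\text{-a.s.}
\end{equation}
This is proved in \cite{BCR16} for $d\ge4$ and in \cite{Per22} for $d=2,3$ under condition (T), which is equivalent to (T$'$) by \cite{GR20}. It is needed only for part (ii) below.

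\begin{theorem}\label{holding}
Let $p$ be uniformly elliptic and satisfy {\upshape(T$'$)}. Let $\mu$ be independent of $p$, with mean one and with $\bar F$ regularly varying of index $-\alpha<-1$.
\begin{itemize}
\item[(i)] We have $P(\Sl_t)\sim c_0u\theta^{-\alpha}t\bar F(t)$, where $c_0=qE[\sum_x(\ell(x)/\mu(x))^\alpha]$ and the sum is over the sites occupied by piece $1$. If $\alpha<(d+1)/2$, the same holds almost surely for $P^\omega(\Sl_t)$.
\item[(ii)] If $\alpha=(d+1)/2$ and $\bar F(s)\sim\kappa s^{-\alpha}$, then in law
\[
t^{\alpha-1}P^\omega(\Sl_t)\longrightarrow\sum_i\frac{\varphi(y_i)\varrho_i}{v_1G_i}\exp\Big\{-\frac{\theta}{s_iG_i}\Big\}.
\]
Here $\varphi(r,\cdot)$ is the centered Gaussian density with covariance $r\Sigma$, and $(y_i,s_i,\varrho_i,G_i)$ is a Poisson process on $((0,u)\times\R^{d-1})\times(0,\infty)^3$ with intensity $\dd y\otimes\kappa\alpha s^{-\alpha-1}\dd s\otimes{\rm Law}(\varrho(0),G(0))$.
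\item[(iii)] If $\alpha>(d+1)/2$, let $a_t=t^{\gamma+o(1)}$ satisfy $t^{\frac{d+1}2}a_t^{\frac{d-1}2}\bar F(t/a_t)\to1$. Then for $y>0$,
\[
\P\big(-\log P^\omega(\Sl_t)>ya_t\big)\longrightarrow\exp\big\{-C_u\,y^{\alpha+\frac{d-1}2}\big\},
\]
where
\[
C_u=\frac{2u^{\frac{d+1}2}}{(d+1)\theta^{\alpha}}\,\frac{(2\pi)^{\frac{d-1}2}\Gamma(\alpha+1)}{\Gamma(\alpha+\frac{d+1}2)}\sqrt{\det\Sigma}\;\E[G(0)^\alpha].
\]
\end{itemize}
\end{theorem}

For completeness we add the much simpler case of lighter tails in a uniformly biased environment. Let $g=-\log\bar F$, let $g^{-1}$ be its left-continuous inverse, and let $h(t)=\sup\{h\colon t/h\ge g(h)-\log t\}$, as in \cite{DFK18}.

\begin{proposition}\label{light}
Let $p$ be uniformly elliptic with $\P\text{-}{\rm essinf}\,(p(0,e_1)-p(0,-e_1))>0$. Let $\mu$ be independent of $p$, unbounded and of mean one, with $g(r)/\log r\to\infty$. Then $-\log P(\Sl_t)\asymp t/h(t)$. For $\delta\in(0,1)$, almost surely for all large $t$,
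\[
\frac{ct}{g^{-1}((d+\delta)\log t)}\le-\log P^\omega(\Sl_t)\le\frac{Ct}{g^{-1}((d-\delta)\log t)}.
\]
\end{proposition}

\subsection{Related works}
On $\Z$, the annealed exponent $1-\alpha$ and the quenched exponent $1-1/\alpha$ were found in \cite{DPZ96} and \cite{GZ98}, and the quenched rate is known to oscillate \cite{AP16}. Dembo, Fukushima and Kubota \cite{DFK18} treated uniformly biased walks on $\Z$ with holding times, up to constant factors in the logarithm. They asked what effect holding times have in higher dimensions, and the results above answer this question. At $d=1$ our formula gives $\gamma=1-1/\alpha$, and the range $1<\alpha<(d+1)/2$ is empty. The transition is thus invisible in one dimension.

For $d\ge2$, slowdown has been studied for uniformly elliptic walks without holding times \cite{Szn00,Szn02,Ber12,Per22}. There the depth has all moments. With holding times, a quenched large deviation principle at speed $t$ is proved in \cite{FK14}, but it does not resolve sub-exponential rates. Without uniform ellipticity, polynomial bounds on regeneration times appear in \cite{CR14,BRS16,FK16,RR21}. In view of these, the exponent in Theorem~\ref{annealed} is the expected one. We know of no earlier determination of the quenched decay under (D) in any dimension $d\ge2$. Nestling environments with light-tailed holding times are not treated here.

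Several of our tools have antecedents. Comparing quenched and annealed laws through two walks in one environment goes back to \cite{BS02,BZ08,RS09}. Close relatives of Lemmas~\ref{collision} and~\ref{clt} are in \cite{Ber12,BSS16,Per22}, and we prove the versions we need. The passage from \eqref{Phi} to a Poisson limit resembles the analysis of the parabolic Anderson model in \cite{HMS08}.

\subsection{Outline}
A detour of width $r$ costs about $r^2/t$ and gives access to $tr^{d-1}$ sites. The deepest of them has depth about $(tr^{d-1})^{1/\alpha}$. If $\alpha<(d+1)/2$, the diffusive window $r=\sqrt t$ already contains many traps of depth $t$, and their contributions average out. Otherwise the balance $r^2/t=t/(tr^{d-1})^{1/\alpha}$ gives $r=t^\chi$ and the cost $t^\gamma$.

Section~\ref{S:prelim} contains an averaging lemma that serves both regimes. The lower bounds in the stretched exponential regime are in Section~\ref{S:LB}. For the upper bound we must rule out strategies that use many traps. Section~\ref{S:preUB} deals with shallow traps and Section~\ref{S:UB} with deep ones. Section~\ref{S:poly} treats the polynomial regime, and Section~\ref{S:hold} treats independent holding times.

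\section{Preliminaries}\label{S:prelim}
\subsection{Conventions}
The constants $c,C$ may change from line to line. Throughout, $n$ is a large integer and $m=\lceil(\log n)^2\rceil$. A quantity is \emph{negligible} if it decays faster than every power of $n$.

We call the walk \emph{regular} if $R_i<m/2$ for all $i\le n^2$. By (T$'$), this fails with negligible probability. For $0\le k\le n^2/2$, a regular walk stays above level $k-m$ after $T_k$. Also, every site that it visits with level in $[k-2m,k+2m]$ is within $Cm^2$ of $Z_k$.

We use three standard facts. First, let $\xi_i$ be $L_i$, $R_i$ or a bounded function of piece $i$. For $\delta>0$, $b<1$ and large $j$ (see \cite{Nag79}),
\begin{equation}\label{LD}
P\Big(\Big|\sum_{i=0}^j\xi_i-jE[\xi_1]\Big|>\delta j\Big)\le e^{-j^b}.
\end{equation}
Second, suppose that for each $n$ we have polynomially many pairs $(x,\mathcal A)$ of a starting point and an event. By Markov's inequality and the Borel--Cantelli lemma, almost surely for large $n$, all of them satisfy
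\begin{equation}\label{transfer}
P_x^\omega(\mathcal A)\le n^CP_x(\mathcal A).
\end{equation}
Third, by (E), almost surely for large $n$,
\begin{equation}\label{ell}
p(x,e)\ge n^{-C}\quad\text{for all $x\in B(0,n^2)$ and all $e$.}
\end{equation}

\subsection{Tail of the regeneration time}
Let $D_m(x)$ be the mean time spent at $x$ under $P^\omega_x$ before leaving $B(x,m)$. It depends only on the environment in that box.

\begin{lemma}\label{tail}
\begin{itemize}
\item[(i)] Outside an event of negligible probability, $(1-1/n)D(0)\le D_m(0)\le D(0)$.
\item[(ii)] $P(\tau>s)=s^{-\alpha+o(1)}$ and $P(\tau_0>s)\le s^{-\alpha+o(1)}$.
\item[(iii)] For $\delta\in(0,1)$, $P(|\tau-s|\le s^{1-\delta})\le s^{-\alpha-\delta+o(1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The quantity $1-D_m(0)/D(0)$ is the quenched probability of visiting $0$ after leaving $B(0,m)$. A regular walk does not do this, so Markov's inequality applies.

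(ii) Take $n=\lceil s\rceil$ and $B=B(0,m)$. By (D),
\begin{equation}\label{boxtail}
P(\ell(B)>s/2)\le|B|\,\E\Big[\exp\Big\{-\frac{s}{2|B|D(0)}\Big\}\Big]\le s^{-\alpha+o(1)}.
\end{equation}
A regular walk has $\tau_0+\tau\le\ell(B)$, which gives both upper bounds.

For the lower bound, start from $P(\ell(0)>s)\ge e^{-1}\P(D(0)>s)$. Cut the path whenever its level reaches a new minimum. A regular path has at most $m$ parts, and each begins with the first visit to a site of $B$. If $\ell(0)>s$, one part spends more than $s/m$ at $0$. Let $\mathcal A$ be the event that the walk spends more than $s/m$ in $B(X_0,m)$ before going below its starting level. The strong Markov property and translation invariance give $|B|P(\mathcal A)\ge s^{-\alpha+o(1)}$.

The walk restarted at $T_m$ realizes $\mathcal A$ with the same probability, because the environment from level $m$ on is unexplored. For a regular walk, this forces $\tau_1+\dots+\tau_{2m+1}>s/m$. Hence $P(\tau>s/(3m^2))\ge s^{-\alpha+o(1)}$.

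(iii) Let $V$ be a translation invariant space of analytic functions on $\R$, of dimension at most $N$. For $f\in V$ and $h>0$ we have the Nikolskii-type inequality (cf.\ \cite{BE06})
\begin{equation}\label{nik}
|f(r)|\le\frac Nh\int_{r-h}^{r+h}|f|.
\end{equation}
Indeed, let $(f_i)$ be an Auerbach basis of $V$ for the norm of $L^1[0,h]$. Then $|f(y)|\le\|f\|\sum_i|f_i(y)|$, and the sum is at most $N/h$ at some $y\in[0,h]$. Apply this to $f(\cdot+r-y)$.

For $1\le k\le m$, let $f$ be the density of $P^\omega(T_k\in\dd r,\,X[0,T_k]\subset B)$. It has the form $\langle\delta_0,e^{rA}w\rangle$ with a matrix $A$ of size at most $|B|$, so \eqref{nik} applies with $N=|B|$. Taking $h=s/4$ gives
\[
f(r)\le4|B|s^{-1}P^\omega(\ell(B)>s/2)\qquad\text{for }r\ge3s/4 .
\]
The event that piece $0$ is empty has probability $q$ and is independent of $\tau$. On this event, a regular walk has $\tau=T_k$ and $X[0,T_k]\subset B$ for some $k\le m$. Now integrate $f$, sum over $k$ and use \eqref{boxtail}.
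\end{proof}

\subsection{Averaging over the environment}
This subsection does not use (D). For $x_1\ge0$, let $Q(x)=P^\omega(Z_{x_1}=x)$. This is a probability distribution on each level, and it depends only on the environment below that level. We write $\|\cdot\|_r$ for the norm of $L^r(\P)$. The next lemma is proved in the appendix.

\begin{lemma}\label{collision}
For every $r\ge1$, we have $\|\sum_{0\le x_1\le n}Q(x)^2\|_r\le n^{1/2+o(1)}$. There is $C=C(d)$ such that, for $\epsilon\in(0,1/4)$ and large $n$,
\[
\E\sum_{n^{1-\epsilon}\le x_1\le n}Q(x)^2\le n^{\frac{3-d}2+C\epsilon}.
\]
\end{lemma}

\begin{lemma}\label{average}
Let $\Psi$ be a complex function of a piece seen from its starting point, and let $\Psi_i$ be its value on piece $i$. Let $w$ be a deterministic function supported on $\{0\le x_1\le n\}$. Suppose that $|\Psi|,|w|\le1$, and set
\[
W=E^\omega\Big[\sum_{i\ge1}w(Y_i)\Psi_i\Big]-qE[\Psi_1]\sum_xw(x)Q(x).
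\]
Then, uniformly in $\Psi$ and $w$, we have $\|W\|_r\le n^{1/4+o(1)}$ for every $r\ge2$. Up to a negligible term,
\[
\E|W|^2\le m^CE|\Psi_1|\;\E\sum_x|w(x)|Q(x)^2 .
\]
\end{lemma}

\begin{proof}
Let $F(x)$ be the $P_x^\omega$-expectation of $\Psi$ of the first nonempty piece, on the event that the walk never goes below level $x_1$. It depends only on the levels $\ge x_1$, and $\E F(x)=qE[\Psi_1]$. The strong Markov property at the times $T_k$ gives
\[
W=\sum_xw(x)Q(x)\big(F(x)-\E F(x)\big).
\]
For a regular walk, the integrand in $F(0)$ is a function of the path up to $T_{2m}$. This path lies in $B(0,m')$ for an integer $m'\le Cm^2$. Let $\tilde F(x)$ be the conditional expectation of $F(x)$ given the environment in $B(x,m')\cap\{y_1\ge x_1\}$. Then $\|F(x)-\tilde F(x)\|_r$ is negligible. This difference is independent of $Q(x)$. So by Jensen's inequality on each level, replacing $F$ by $\tilde F$ changes $W$ negligibly in $L^r$.

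Split $\Z^d$ into residue classes modulo $2m'+1$, and order any finite subset of a class by increasing level. Then $\tilde F(x)$ is independent of $Q(x)$ and the preceding terms taken together. Hence the terms are martingale differences, and they are bounded by $2Q(x)$. Burkholder's inequality and Lemma~\ref{collision} give the first claim. The second follows from orthogonality and ${\rm Var}\,\tilde F(x)\le E|\Psi_1|$.
\end{proof}

\begin{lemma}\label{clt}
There is $c_d>0$ such that for each $A$, outside an event of negligible probability,
\[
P^\omega\big(|\pi(Z_n)-a\sqrt n|\le\sqrt n\big)\ge c_de^{-(A+1)^2/2}\qquad\text{for all }|a|\le A.
\]
\end{lemma}

\begin{proof}
Let $\xi$ lie in a fixed compact subset of $\R^{d-1}$, and put
\[
f(x)=\exp\Big\{\frac{i\xi\cdot\pi(x)}{\sqrt n}+\frac{|\xi|^2x_1}{2n}\Big\},\qquad\Psi=(f(\Delta)-1)1_{\{R<m\}} .
\]
Then $|\Psi|\le Cm/\sqrt n$. Since $\pi(\Delta)$ is centered with covariance $E[L]\,{\rm Id}$, Taylor expansion gives $|E\Psi|\le Cn^{-3/2}$. Let $w=f1_{\{0\le x_1<n\}}$. For a regular walk, $\sum_iw(Y_i)\Psi_i$ telescopes to $f(Z_n)-1+O(m/\sqrt n)$. In all cases the sum is $O(n)$. Lemma~\ref{average} therefore yields, for every $r$ and uniformly in $\xi$,
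\begin{equation}\label{chf}
\big\|E^\omega[e^{i\xi\cdot\pi(Z_n)/\sqrt n}]-e^{-|\xi|^2/2}\big\|_r\le n^{-1/4+o(1)}.
\end{equation}

Fix a smooth nonzero function $0\le\phi\le1$ supported in the unit ball. Compare $E^\omega[\phi(\pi(Z_n)/\sqrt n-a)]$ with the standard Gaussian integral of $\phi(\cdot-a)$ by Fourier inversion. The contribution of large $\xi$ to the difference is as small as we wish, since $\hat\phi$ is integrable. By \eqref{chf}, the supremum over $a$ of the remaining contribution is at most $n^{-1/5}$, except with negligible probability. The Gaussian integral is at least $2c_de^{-(A+1)^2/2}$ for a suitable $c_d$.
\end{proof}

\subsection{Green function estimates and deep sites}
Since $0\le\mathcal G(x,y)\le D(y)$, every box satisfies
\begin{equation}\label{LD-D}
\max_{x\in B}D(x)\le\Lambda(B)\le\sum_{x\in B}D(x).
\end{equation}

\begin{lemma}\label{stay}
Suppose \eqref{ell} holds, $t\le2n$, and $B=B_t(x)\subset B(0,n^2)$. For large $n$, all $y\in B$ and all $s\ge0$,
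\[
\big|\log P_y^\omega(\ell(B)>s)+s/\Lambda(B)\big|\le(\log n)^5 .
\]
\end{lemma}

\begin{proof}
The walk watched only while in $B$ is a Markov chain $X^B$ with lifetime $\ell(B)$. Its generator is minus the inverse of $\mathcal G|_{B\times B}$. If $\phi>0$ is the Perron eigenvector of $\mathcal G|_{B\times B}$, then
\[
E_y^\omega[\phi(X^B_s)\colon\ell(B)>s]=e^{-s/\Lambda(B)}\phi(y).
\]
The function $\phi=\Lambda(B)^{-1}\sum_{z\in B}\mathcal G(\cdot,z)\phi(z)$ is superharmonic, so $\phi(z)\ge p(z,e)\phi(z+e)$. By \eqref{ell}, $\max_B\phi/\min_B\phi\le\exp\{C(\log n)^4\}$.
\end{proof}

From here to the end of Section~\ref{S:UB}, we assume $\alpha\ge(d+1)/2$. Given $t$, we let $n$ be the power of two with $n\le t<2n$. Put $\zeta=(1-\gamma)/5$ and $C_0=d+2\alpha$, and fix $0<\epsilon<\zeta/(2C_0)$. Define
\[
U=\{x\colon|x_1|\le2v_1n,\ |\pi(x)|\le n^{\chi+\epsilon}\},\qquad M=n^{1-\gamma-2\epsilon}.
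\]
A site $x\in U$ is \emph{deep} if $D(x)>M$, and \emph{shallow} otherwise.

\begin{lemma}\label{deep}
Almost surely, the following hold for all large dyadic $n$.
\begin{itemize}
\item[(i)] There are at most $n^{C_0\epsilon}$ deep sites, and $D\le n^{1-\gamma+C_0\epsilon}$ on $U$.
\item[(ii)] Every deep site has $|x_1|>2n^{1-\zeta}$ and $|\pi(x)|>n^{\chi-C_0\epsilon}$.
\item[(iii)] Two deep sites are either within distance $2m$, or their levels differ by more than $2n^{1-\zeta}$.
\end{itemize}
Moreover, $\Phi_t(u)=t^{\gamma+o(1)}$ almost surely, for each $u\in(0,v_1)$.
\end{lemma}

\begin{proof}
The exponents satisfy $1+(d-1)\chi=\alpha(1-\gamma)$. So the expected number of deep sites is $n^{(C_0-1)\epsilon+o(1)}$. First moment bounds show that (i) and (ii) fail with probability at most $n^{-c}$. For (iii), Lemma~\ref{tail}(i) lets us replace $\{D>M\}$ by $\{D_m>M/2\}$. These events are independent at distance more than $2m$, so the expected number of offending pairs is at most $n^{2C_0\epsilon-\zeta}$. All these bounds are summable over dyadic $n$.

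The set $\{un/2\le x_1\le un,\ |\pi(x)|\le n^\chi\}$ contains $n^{\alpha(1-\gamma)-o(1)}$ sites at mutual distance more than $2m$. One of them has $D_m>M$, except with negligible probability. By \eqref{LD-D}, $\Phi_t(u)\le Cn^{\gamma+2\epsilon}$.

Conversely, let $0<x_1\le ut$. If $|\pi(x)|\ge n^\chi$, then $I(x)\ge cn^\gamma$. Otherwise $B_t(x)\subset U$, and $\Lambda(B_t(x))\le n^{1-\gamma+C_0\epsilon+o(1)}$ by (i). Since $\epsilon$ is arbitrarily small, the last claim follows.
\end{proof}

\section{Lower bounds}\label{S:LB}
We first steer the walk to a given site by a block argument. The next lemma does not use (D), and it holds for any $\zeta>0$.

\begin{lemma}\label{reach}
Fix $\delta>0$. Almost surely, for all large $n$ and all $x$ with $0<x_1\le2v_1n$ and $|\pi(x)|\le n^{-\zeta}x_1$,
\[
P^\omega(H_x<\infty)\ge\exp\{-(1+\delta)I(x)-n^\delta\}.
\]
\end{lemma}

\begin{proof}
Fix a large $A$ and $0<\delta'<\min\{\delta,\zeta,1\}$. By Lemma~\ref{clt}, almost surely for large $n$,
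\begin{equation}\label{step}
P_y^\omega\big(|\pi(Z_{y_1+h}-y)-a\sqrt h|\le\sqrt h\big)\ge c_de^{-(A+3)^2/2}
\end{equation}
for all $y\in B(0,n^2)$, all integers $h\in[n^{\delta'}/2,n^2]$ and all $|a|\le A+2$.

Let $\xi=\pi(x)/x_1$ and $h_*=\lfloor A^2/|\xi|^2\rfloor\in[n^\zeta,\infty]$. Starting from $k_0=0$, put
\[
h_j=\min\{h_*,\lceil(x_1-k_{j-1})/2\rceil\},\qquad k_j=k_{j-1}+h_j,
\]
and stop at the first $J$ with $x_1-k_J\le n^{\delta'}$. Then $h_{j-1}\le4h_j$, and
\[
J\le x_1/h_*+C\log n\le(2+o(1))I(x)/A^2+C\log n .
\]
We require that $|\pi(Z_{k_j})-k_j\xi|\le\sqrt{h_j}$ for $1\le j\le J$. Given the previous requirements, each one has the form \eqref{step} with $|a|\le|\xi|\sqrt{h_j}+2\le A+2$. If all are met, $Z_{k_J}$ is within $Cn^{\delta'}$ of $x$, and we finish along a shortest path using \eqref{ell}. Thus
\[
-\log P^\omega(H_x<\infty)\le J\Big(\frac{(A+3)^2}2-\log c_d\Big)+Cn^{\delta'}\log n .
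\]
This gives the claim when $A$ is large.
\end{proof}

\begin{proof}[Proof of the lower bounds on $P^\omega(\Sl_t)$ in Theorem~\ref{quenched}(ii) and (iii)]
Let $x$ be a minimizer for $\Phi_t(u_-)$ and let $B=B_t(x)$. By Lemma~\ref{deep}, $I(x)\le n^{\gamma+o(1)}$ and $\Lambda(B)\ge n^{1-\gamma-o(1)}$. So $B\subset U$, and $B$ contains a deep site by \eqref{LD-D}. Lemma~\ref{deep}(ii) then gives
\begin{equation}\label{minimizer}
x_1\ge n^{1-\zeta},\qquad|\pi(x)|/x_1=\sqrt{2I(x)/x_1}\le n^{-2\zeta+o(1)}.
\end{equation}
By Lemmas~\ref{reach} and~\ref{stay}, for any $\delta>0$ and large $t$,
\begin{equation}\label{LB}
P^\omega\big(\ell(B)>(1-u_-/v_1)t\big)\ge\exp\{-(1+\delta)\Phi_t(u_-)-2n^\delta\}.
\end{equation}

It remains to check that the walk does not make up the lost time. Take $u'\in(u_-,u)$ and $j=\lfloor qu't\rfloor$. Since $qE[\tau]=1/v_1$, there is a constant $K$ with $qu'E[\tau\wedge K]>u_-/v_1$. Fix $b\in(\gamma,1)$. By \eqref{LD} and \eqref{transfer}, outside an event of quenched probability at most $e^{-t^b}$,
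\[
(u_-+c)t<\sum_{i=0}^jL_i<ut,\qquad\sum_{i=0}^j\tau_i\wedge K>(u_-/v_1+c)t .
\]
Then the pieces $0,\dots,j$ lie below level $ut$ and contain all visits to $B$. At most $C(\log t)^3$ of them meet $B$, so the others last longer than $u_-t/v_1$ in total. On the event in \eqref{LB}, we thus have $\sum_{i\le j}\tau_i>t$, and $\Sl_t$ occurs. For small $\delta$, the term $e^{-t^b}$ is much smaller than \eqref{LB}. Letting $\delta\to0$ completes the proof.
\end{proof}

\section{Preliminaries for upper bounds}\label{S:preUB}
\subsection{Cost of a detour}
\begin{lemma}\label{detour}
Fix $\delta\in(0,1)$. Almost surely, the following hold for large $n$.
\begin{itemize}
\item[(i)] If $x,y\in U$ and $y_1-x_1\ge n^{1-\zeta}$, then
\[
P_x^\omega(H_y<\infty)\le n^C\exp\big\{-(1-\delta)\min\{I(y-x),n^{\gamma+\zeta}\}\big\}.
\]
\item[(ii)] With quenched probability at least $1-\exp\{-n^{\gamma+\epsilon/2}\}$, for every $0\le k\le2v_1n$ the walk stays in $U$ before $T_k$ and stays above level $k-n^{1-\zeta}$ after $T_k$.
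\end{itemize}
\end{lemma}

\begin{proof}
For $|\xi|\le n^{-\zeta}$, let $\psi(x)=\xi\cdot\pi(x)-(1+\delta)|\xi|^2x_1/2$. On $\{R\le n\}$ we have $|\psi(\Delta)|\le C|\xi|R\le CR^{1-\zeta}$. By Taylor expansion and (T$'$),
\[
E[e^{\psi(\Delta)}\colon R\le n]\le1-\delta|\xi|^2E[L]/2+C|\xi|^3\le1 .
\]
A site $x$ with $x_1\le4v_1n$ can be visited only in a piece $i\le Cn$. If it is visited in piece $i$, then $\psi(x)\le\sum_{1\le j<i}\psi(\Delta_j)+C|\xi|(R_0+R_i)$. Chebyshev's inequality therefore gives
\begin{equation}\label{MD}
P(H_x<\infty)\le Cne^{-\psi(x)}+Cn\exp\{-n^{1-\zeta}\},
\end{equation}
where the last term accounts for radii larger than $n$.

Let $x_1\ge n^{1-\zeta}$. If $|\pi(x)|\le n^{-\zeta}x_1$, the choice $\xi=\pi(x)/x_1$ gives $\psi(x)=(1-\delta)I(x)$. Otherwise take $\xi$ of length $n^{-\zeta}$ in the direction of $\pi(x)$. Then $\psi(x)\ge(1-\delta)n^{1-3\zeta}/2\ge n^{\gamma+\zeta}$. Now \eqref{transfer} yields (i).

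If $|\pi(x)|>n^{\chi+\epsilon}$ and $|x_1|\le2v_1n$, the length $|\xi|=n^{\chi-1}$ gives $\psi(x)\ge n^{\gamma+\epsilon}/2$. We sum \eqref{MD} over the lateral boundary of $U$. Backtracking by $n^{1-\zeta}$ requires one of $Cn$ pieces to have radius at least $n^{1-\zeta}/2$. By (T$'$), this has probability at most $\exp\{-n^{1-2\zeta}\}$. Again \eqref{transfer} gives (ii).
\end{proof}

\subsection{Time spent on shallow sites}
The next lemma shows that no number of shallow traps can produce the slowdown.

\begin{lemma}\label{shallow}
Fix $\delta>0$, and let $A_k$ be the time spent on shallow sites before $T_k$ and before leaving $U$. Almost surely, for large $n$ and all $0\le k\le2v_1n$,
\[
P^\omega(A_k>k/v_1+\delta n)\le\exp\{-n^{\gamma+\epsilon/2}\}.
\]
\end{lemma}

\begin{proof}
Let $K=Mn^\epsilon$ and $\sigma_j=A_{j+1}-A_j$. Then
\begin{equation}\label{split}
A_k\le\sum_{j<k}(T_{j+1}-T_j)\wedge K+\sum_{j<k}(\sigma_j-K)_+ .
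\end{equation}
We estimate the first sum under the annealed law and the second under the quenched law.

\emph{The first sum.} Piece $i$ contributes at most $\tau_i\wedge KL_i$. Fix a small $\delta'>0$ and let $J=\lceil qk+\delta'n\rceil$. Except with probability $e^{-cn}$, the pieces $0,\dots,J$ reach level $k$. In that case the first sum is at most
\[
\sum_{i=1}^J\tau_i\wedge Km+K\Big(L_0+\sum_{i=1}^JL_i1_{\{L_i>m\}}\Big).
\]
The Chernoff bound with parameter $\delta'/(Km)$ gives
\[
P\Big(\sum_{i=1}^J\tau_i\wedge Km>e^{\delta'}JE[\tau]+\delta'n\Big)\le\exp\Big\{-\frac{\delta'^2n}{Km}\Big\}.
\]
Since $s\mapsto s^b$ is subadditive for $b<1$, the term in parentheses exceeds $s=\delta'n/K$ with probability at most
\[
e^{-s^b}E[e^{L_0^b}]\big(1+E[e^{L^b}\colon L>m]\big)^J\le Ce^{-s^b}.
\]
Here $n/K=n^{\gamma+\epsilon}$. Choose $\delta'$ small and $b$ close to one, and apply \eqref{transfer}. The first sum then exceeds $k/v_1+\delta n/2$ with quenched probability at most $\frac12\exp\{-n^{\gamma+\epsilon/2}\}$.

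\emph{The second sum.} Divide a path into \emph{stages}, where a stage started at $y$ ends on leaving $B(y,m)$. Call the stage good if it raises the level by at least $c_1m$, with $c_1=1/(4E[R])$. A stage from $0$ is good whenever $\sum_{i\le\lceil c_1m\rceil}R_i\le m$. By \eqref{LD} and \eqref{transfer}, we may thus assume that a stage started in $U$ is good with quenched probability at least $1-1/n$.

Start the walk at $x\in U$ and stop it when it reaches level $x_1+1$ or leaves $U$. Let $\sigma$ be its time on shallow sites and let $\nu$ be the number of stages begun. A stage lowers the level by at most $m+1$. So on $\{\nu>j\}$, at least $c_2j$ of the first $j$ stages are bad, for a constant $c_2>0$. Hence $P^\omega_x(\nu>j)\le(2n^{-c_2})^j$.

Let $N=(2m+1)^d$ and $\lambda=1/(4NM)$. The shallow time $s_1$ of one stage is at most a sum of $N$ local times. Each is stochastically dominated by an exponential variable of mean $M$. By convexity, $E^\omega_y[e^{2\lambda s_1}]\le2$ for every $y$. The strong Markov property and the Cauchy--Schwarz inequality now give
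\[
E_x^\omega[e^{\lambda\sigma}]\le\sum_{j\ge1}2^{j/2}(2n^{-c_2})^{(j-1)/2}\le2 .
\]
It follows that $E_x^\omega[e^{\lambda(\sigma-K)_+}]\le1+2e^{-\lambda K}\le1+1/n$. We apply this at the times $T_j$, $j<k$. The second sum in \eqref{split} then exceeds $\delta n/2$ with probability at most $Ce^{-\lambda\delta n/2}$, and $\lambda n=n^{\gamma+2\epsilon-o(1)}$.
\end{proof}

\section{Upper bound on a good event}\label{S:UB}
\begin{proof}[Proof of the remaining assertions in Theorem~\ref{quenched}(ii) and (iii)]
If $\gamma=0$, it suffices that $P^\omega(\Sl_t)\to0$, which follows from the law of large numbers. So let $\gamma>0$, and take $\epsilon$ so small that $C_0\epsilon<\gamma/2$. Fix $\delta>0$ small enough that $k=\lfloor(u+\delta)t\rfloor$ satisfies $k/v_1+\delta n\le u_+t/v_1$. We fix an environment for which \eqref{ell} and Lemmas~\ref{deep}, \ref{detour} and~\ref{shallow} hold.

Let $\mathcal H$ be the intersection of $\{A_k\le k/v_1+\delta n\}$ with the event in Lemma~\ref{detour}(ii). Then $P^\omega(\mathcal H^c)\le2\exp\{-n^{\gamma+\epsilon/2}\}$, which is $o(P^\omega(\Sl_t))$ by Section~\ref{S:LB}. On $\Sl_t\cap\mathcal H$ we have $T_k>t$. Thus, up to time $t$, the walk stays in $U$ and spends at least $\theta_+t$ on deep sites, where $\theta_+=1-u_+/v_1$. By Lemma~\ref{deep}(ii), this implies
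\[
n^{\chi-C_0\epsilon}\le\sup_{s\le t}|\pi(X_s)|\le n^{\chi+\epsilon},
\]
which proves the assertion on the transversal displacement.

By Lemma~\ref{deep}(iii), the deep sites form clusters of diameter at most $2m$. Choose one site $x$ in each cluster. The boxes $B_t(x)$ cover the clusters. Their levels are more than $n^{1-\zeta}$ apart from each other and from $0$. On $\mathcal H$, therefore, only boxes of positive level are visited, and the walk never returns to a box after entering a higher one.

Consequently, on $\Sl_t\cap\mathcal H$ there are chosen sites $x^1,\dots,x^r$ with increasing levels in $(0,u_+t]$, and integers $s_i\in[0,t]$ with $\sum_is_i\ge\theta_+t-r$, with the following property. For $i=1,\dots,r$ in turn, the walk enters $B_t(x^i)$ and then spends more than $s_i$ there.

Fix such data and put $x^0=0$. By \eqref{ell}, moving between two sites of a box has probability at least $\exp\{-(\log n)^5\}$. By the strong Markov property, Lemma~\ref{stay} and Lemma~\ref{detour}(i), the probability of the property above is at most
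\[
\exp\Big\{Cr(\log n)^5-(1-\delta)\sum_{i=1}^r\min\{I(x^i-x^{i-1}),n^{\gamma+\zeta}\}-\sum_{i=1}^r\frac{s_i}{\Lambda(B_t(x^i))}\Big\}.
\]
Let $x^*$ be the site among the $x^i$ with the largest $\Lambda(B_t(x^i))$. The function $I$ is convex and positively homogeneous, hence subadditive. So the first sum is at least $\min\{I(x^*),n^{\gamma+\zeta}\}$. The second is at least $\theta_+t/\Lambda(B_t(x^*))-r$.

By Lemma~\ref{deep}(i), $r\le n^{\gamma/2}$ and there are at most $(t+2)^{n^{\gamma/2}}$ choices of data. Therefore
\[
P^\omega(\Sl_t\cap\mathcal H)\le\exp\big\{n^{\gamma/2+o(1)}-(1-\delta)\min\{\Phi_t(u_+),n^{\gamma+\zeta}\}\big\}.
\]
Since $\Phi_t(u_+)=t^{\gamma+o(1)}$ and $\delta$ is arbitrarily small, the proof is complete.
\end{proof}

\section{The polynomial regime}\label{S:poly}
Let $N(k,s)$ be the number of pieces $i\ge1$ that start below level $k$ and have $\tau_i>s$. By the renewal structure,
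\begin{equation}\label{Nmom}
E[N]=q\lceil k\rceil P(\tau>s),\qquad E[N(N-1)]\le\big(\lceil k\rceil P(\tau>s)\big)^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{annealed}]
Fix a small $\delta>0$, and let $h=n^{1-\delta}$ and $s_0=n^{1-2\delta}$. Let $\mathcal E$ be the event that at least one of the following occurs:
\begin{itemize}
\item the walk is not regular, or $\tau_0>s_0$;
\item $\tau_i>s_0$ for two indices $1\le i\le2v_1n$;
\item $|\sum_{i=1}^j(\tau_i\wedge s_0-L_i/v_1)|>h$ for some $j\le2v_1n$.
\end{itemize}
The last event has negligible probability. To see this, fix $1<\beta<\alpha\wedge2$. The variable $\tau\wedge s_0$ has mean $E[L]/v_1+O(s_0^{1-\beta})$ and variance $O(s_0^{2-\beta})$. For small $\delta$ we have $ns_0^{1-\beta}=o(h)$. So Bernstein's inequality bounds the probability of a deviation $h/2$ of its sums by $2e^{-ch/s_0}$. The sums of $L_i$ are controlled because $L$ has all moments.

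The other two events are estimated by Lemma~\ref{tail}(ii). With $c_3=\min\{1,\alpha-1\}/4$, we obtain for all small $\delta$ that
\begin{equation}\label{Ebound}
P(\mathcal E)\le n^{1-\alpha-3c_3}.
\end{equation}

Outside $\mathcal E$, at most one of the pieces above lasts longer than $s_0$. Let $\tau^*(k)$ be the time spent in that piece before $T_k$. Then
\[
T_k=k/v_1+\tau^*(k)+O(h)\qquad\text{for }k\le v_1n .
\]
Let $t\in[n,n+h]$. The event $\Sl_t$ is implied by $T_{\lfloor ut\rfloor}>t$, and for a regular walk it implies $T_{\lceil ut\rceil+m}>t$. Put $N_\pm=N(un\pm Ch,\theta n\mp Ch)$ with $C$ large. It follows that $N_-\le1_{\Sl_t}\le N_+$ outside $\mathcal E$. Hence, everywhere,
\begin{equation}\label{sandwich}
N_--N_-(N_--1)-1_{\mathcal E}\le1_{\Sl_t}\le N_++1_{\mathcal E}\qquad\text{for all }t\in[n,n+h].
\end{equation}
By \eqref{Nmom} and Lemma~\ref{tail}(ii) and (iii), $E[N_\pm]\sim qutP(\tau>\theta t)=n^{1-\alpha+o(1)}$. The other terms in \eqref{sandwich} have mean at most $n^{1-\alpha-3c_3}$.
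\end{proof}

\begin{proof}[Proof of Theorem~\ref{quenched}(i)]
We take quenched expectations in \eqref{sandwich}. By Markov's inequality, the error terms contribute at most $n^{-c_3}E[N_\pm]$, except with probability $n^{-c_3}$.

Fix a small $\epsilon>0$ and let $n'=\lceil v_1n\rceil$. Write $N_\pm=N'+N''$, where $N'$ counts the pieces that start below level $(n')^{1-\epsilon}$. Then $E[N']\le Cn^{-\epsilon}E[N_\pm]$. To $N''$ we apply Lemmas~\ref{average} and~\ref{collision} at scale $n'$, with $\Psi=1_{\{\tau>\theta n\mp Ch\}}$ and $w$ the indicator of the relevant levels. In this case $\sum_xw(x)Q(x)$ is deterministic, so $W=E^\omega[N'']-E[N'']$. We get
\[
\frac{{\rm Var}(E^\omega[N''])}{E[N_\pm]^2}\le\frac{n^{-\alpha}\,n^{\frac{3-d}2+C\epsilon+o(1)}}{n^{2-2\alpha}}=n^{\alpha-\frac{d+1}2+C\epsilon+o(1)} .
\]
Since $\alpha<(d+1)/2$, the exponent is negative for small $\epsilon$. Hence there is $c>0$, independent of $\delta$, such that with probability at least $1-n^{-c}$,
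\[
(1-n^{-c})E[N_-]\le P^\omega(\Sl_t)\le(1+n^{-c})E[N_+]\qquad\text{for all }t\in[n,n+h].
\]
Now take $\delta<c$ and $n_{j+1}=n_j+\lfloor n_j^{1-\delta}\rfloor$. Then $n_j\asymp j^{1/\delta}$, so $\sum_jn_j^{-c}<\infty$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\section{Independent holding times}\label{S:hold}
We realize $X$ as a time change of the walk with $\mu\equiv1$. That walk has local times $\ell^0(x)=\ell(x)/\mu(x)$ and is independent of $\mu$. Let $\tau_i^0$ be the durations of its pieces. These durations, and the number of sites in a piece, have all moments.

\begin{proof}[Proof of Theorem~\ref{holding}(i)]
Condition on the walk with $\mu\equiv1$. Then $\tau=\sum_x\mu(x)\ell^0(x)$ is a weighted sum of, say, $N$ independent regularly varying variables. Let $\nu(s)$ be the number of its terms that exceed $s$. The conditional means of $1_{\{\tau>s\}}$, $1_{\{\nu(s)\ge1\}}$ and $\nu(s)$ are all asymptotic to $\bar F(s)\sum_x\ell^0(x)^\alpha$. By Potter's bound, all three are at most
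\[
N\bar F(s/\tau^0)\le CN(1+\tau^0)^{\alpha+1}\bar F(s).
\]
The second variable is the smallest of the three. So dominated convergence gives
\begin{equation}\label{onesite}
qP(\tau>s)\sim c_0\bar F(s),\qquad E|1_{\{\tau>s\}}-\nu(s)|=o(\bar F(s)).
\end{equation}
It remains to apply Theorems~\ref{annealed} and~\ref{quenched}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{holding}(ii)]
By \eqref{sandwich} and \eqref{onesite}, $1_{\Sl_t}$ differs from the number of sites with $0\le x_1<ut$ and $\ell(x)>\theta t$ by $o(t^{1-\alpha})$ in $L^1(P)$. Here piece $0$ and the piece crossing level $ut$ contribute only $O(\bar F(t))$, by the domination above. Let $V(x)$ be the mean number of visits to $x$ under $P^\omega$. As $P^\omega(H_x<\infty)=V(x)/G(x)$, it suffices to study
\[
\Xi_t=t^{\alpha-1}\sum_{0\le x_1<ut}\frac{V(x)}{G(x)}\exp\Big\{-\frac{\theta t}{\mu(x)G(x)}\Big\}.
\]

Let $y(x)=(x_1/t,x^\perp/\sqrt t)$ and $\mathcal K=[1/K,u]\times[-K,K]^{d-1}$. We first discard all sites except those with $y(x)\in\mathcal K$, $G(x)\le K$ and $\mu(x)\ge t/K$. The mean of the discarded part vanishes as $t\to\infty$ and then $K\to\infty$, for the following reasons. Averaged over $\mu(x)$, the exponential is at most $C(G(x)/t)^\alpha$. Its part on $\{\mu(x)<t/K\}$ is at most $CG(x)^{\alpha+1}t^{-\alpha}/K$. Also,
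\[
V(x)G(x)^{r-1}=E^\omega[\ell^0(x)^r]/\Gamma(r+1),
\]
and $t^{-1}\sum_{x_1<ut}\ell^0(x)^r$ is bounded in $L^2(P)$ for each $r\ge1$. Thus the sites with $G>K$, $\mu<t/K$ or $x_1<t/K$ contribute $O(1/K)$. Those with $|x^\perp|>K\sqrt t$ also contribute $O(1/K)$, by the Cauchy--Schwarz and Kolmogorov inequalities.

Next, sum \eqref{LLT} over $j\le Ct$. For large $C$, the later steps make $o(1)$ visits below level $ut$ in the mean. Hence
\[
\sum_{y(x)\in\mathcal K}|V(x)-\varrho(x)\E V(x)|=o(t)\quad\text{in probability.}
\]
The multidimensional renewal theorem \cite{Sta69} gives $\sum_iP(Y_i=x)=qt^{1-\alpha}(\varphi(y(x))+o(1))$, locally uniformly in $y(x)$. We convolve this with the mean occupation measure of a piece, which has mass $E[\tau]$ and rapidly decaying tails. This yields $\E V(x)=t^{1-\alpha}(\varphi(y(x))/v_1+o(1))$ on $\mathcal K$. Since $\P(\mu(x)\ge t/K)=O(t^{-\alpha})$, we may replace $t^{\alpha-1}V(x)$ by $\varrho(x)\varphi(y(x))/v_1$ in the truncated sum, with an error $o(1)$ in probability.

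Finally, condition on $p$. The sites with $\mu(x)\ge t/K$ are chosen independently, and the points $y(x)$ have density $t^{(d+1)/2}=t^\alpha$. By the ergodic theorem for $(\varrho,G)$, the points $(y(x),\mu(x)/t,\varrho(x),G(x))$ converge to the stated Poisson process. So the truncated sums converge in law whenever $K$ is not an atom of $G(0)$. We conclude by letting $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{holding}(iii)]
Define $\Phi_t^*(u)$ as in \eqref{Phi}, with $D_m(x)$ in place of $\Lambda(B_t(x))$. Then $\Phi_t\le\Phi_t^*$. Except with negligible probability, $G\le n^\epsilon$ on $U$. So the expected number of pairs of deep sites within distance $2(\log t)^3$ is at most
\begin{equation}\label{pairs}
n^{o(1)}|U|\bar F(Mn^{-\epsilon})^2+o(1),
\end{equation}
which tends to zero for small $\epsilon$.

Let $x$ be a minimizer for $\Phi_t(u)$. With probability tending to one, $B_t(x)$ then contains exactly one deep site $z$. By \eqref{LD-D} and Lemma~\ref{tail}(i), $\Lambda(B_t(x))\sim D_m(z)$. As in \eqref{minimizer}, $x$ has a polynomially small slope, so $I(z)=I(x)+o(1)$. Hence $\Phi_t^*(u')\le(1+o(1))\Phi_t(u)$ for every $u'\in(u,v_1)$. By Theorem~\ref{quenched}(iii) and the continuity of $C_u$, it is enough to find the limit law of $\Phi_t^*(u)/a_t$.

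We have $\Phi_t^*(u)>ya_t$ if and only if none of the events
\[
\Big\{D_m(x)\ge\frac{\theta t}{ya_t-I(x)}\Big\},\qquad0<x_1\le ut,\quad I(x)<ya_t,
\]
occurs. The asymptotics \eqref{breiman} also hold for $D_m$ as $m,s\to\infty$, by Breiman's lemma for fixed $m$ and monotonicity. By the uniform convergence theorem for regularly varying functions, the sum of the probabilities of these events tends to
\[
\theta^{-\alpha}\E[G(0)^\alpha]\sqrt{\det\Sigma}\int_0^u\int_{\R^{d-1}}\Big(y-\frac{|z|^2}{2r}\Big)_+^\alpha\dd z\,\dd r=C_u\,y^{\alpha+\frac{d-1}2}.
\]
The events have range of dependence $2m$, and each has polynomially small probability. The sum over dependent pairs vanishes by \eqref{pairs}. The Poisson approximation of \cite[Theorem~1]{AGG89} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{light}]
Here the number of steps in a piece has an exponential moment \cite{Szn00}, and hence so does $\tau_i^0$. For $K\ge1$, let $\tau_i^K\le K\tau_i^0$ be the durations computed with $\mu\wedge K$. Then $E[e^{a\tau^K/K}]\le1+(a/K)E[\tau^0e^{a\tau^0}]$. Take $u'\in(u,v_1)$, $j=\lfloor qu't\rfloor$ and $a$ small. The Chernoff bound gives
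\[
P\Big(\sum_{i\le j}\tau_i^K>t\Big)\le Ce^{-ct/K}.
\]
Except with probability $e^{-ct}$, the pieces $0,\dots,j$ pass level $ut$ and contain at most $Ct$ steps. In that case $\Sl_t$ implies $\sum_{i\le j}\tau_i>t$.

For the quenched upper bound, take $K=g^{-1}((d+\delta)\log t)$. Almost surely this eventually dominates $\mu$ on $B(0,Ct)$, and \eqref{transfer} applies. For the annealed upper bound, take $K=2h(t)$. The pieces meet a site with $\mu>K$ with probability at most $Cte^{-g(K)}\le Ce^{-t/K}$.

The lower bounds use a single long holding time, as in \cite{DFK18}. The variables $\mu(Z_k)$, $0\le k<ut$, are i.i.d.\ under $P$. One of them exceeds $h(t)/2$ with probability at least $ce^{-2t/h(t)}$. The walk then waits there for time $t$ with probability at least $e^{-2t/h(t)}$.

In the quenched case, take $\zeta<\delta/d$. Almost surely for large $t$, there is $x$ with $0<x_1\le ut/2$, $|\pi(x)|\le t^{-\zeta}x_1$ and $\mu(x)\ge g^{-1}((d-\delta)\log t)$. By Lemma~\ref{reach}, reaching $x$ costs $O(t^{1-\zeta})$. Backtracking from level $ut$ to $x$ is exponentially unlikely. Waiting at $x$ costs at most $t/g^{-1}((d-\delta)\log t)=t^{1-o(1)}$, which is the dominant term.
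\end{proof}

\appendix
\section{Proof of Lemma~\ref{collision}}
Let $X,X'$ be two walks that are independent given a common environment, and let $P^{(2)}$ be their annealed law. A pair of finite paths with no common site has the same probability under $P^{(2)}$ as in two independent environments. We call $k$ a \emph{collision} level if $Z_k=Z_k'$. Given $\omega$, this has probability $\sum_{x_1=k}Q(x)^2$.

\emph{Step 1: avoiding each other.} Fix $\beta>(3-d)_+$. We claim that from any two sites of level $0$, the following has $P^{(2)}$-probability at least $cn^{-\beta/2}$: both walks reach level $n$ without going below $0$, and until then their paths have no common site above level $0$.

Consider first two walks in independent environments, started on one level and conditioned never to go below it. Their common regeneration levels cut the pair into i.i.d.\ joint pieces. The width of a joint piece is the first common point of two independent aperiodic renewal processes with all moments. So it has all moments \cite[Chapter~II]{Lin92}, and hence so does the radius $R^*$ of the joint piece.

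The difference $S_j$ of the two positions at the common regeneration levels is a symmetric random walk on $\Z^{d-1}$ with nondegenerate covariance. Let $\|\cdot\|$ be the Euclidean norm in which this covariance is the identity. Kill $S$ when a joint piece started at difference $z$ has $R^*>\|z\|^{1/2}$. For $S_0=z$, Taylor expansion gives
\[
E\big[\|S_1\|^\beta\colon\text{not killed}\big]=\|z\|^\beta+\Big(\frac{\beta(\beta+d-3)}2+o(1)\Big)\|z\|^{\beta-2}.
\]
Choose $K$ such that, for $\|z\|\ge K$, this is at least $\|z\|^\beta$ and the two paths of an unkilled joint piece are disjoint.

Let $\|S_0\|\ge2K$ and $r=C\sqrt n$. By optional stopping, with probability at least $cr^{-\beta}$, the norm $\|S\|$ reaches $[r,\infty)$ before $S$ is killed or $\|S\|$ falls below $K$. If $C$ is large, Kolmogorov's inequality shows that it then stays above $r/2$, unkilled, for $n$ more steps with probability at least $1/2$. The paths are then disjoint up to level $n$. The bound therefore carries over to $P^{(2)}$, with a factor $q^2$ for the conditioning.

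For general starting points, move the second walk along level $0$ by a bounded number of steps, until the difference has norm at least $2K$. Then let both walks step to level $1$. This has probability at least $c$ and involves only the environment on level $0$. Applying the previous bound from level $1$ proves the claim.

\emph{Step 2: the number of collisions.} Let $k_0=0$. Let $k_{j+1}$ be the least $k>k_j$ for which $X[T_{k_j},T_k]$ and $X'[T'_{k_j},T'_k]$ have a common site above level $k_j$. Every collision level is one of the $k_j$. The event $\{k_j=a\}$ is determined by the paths up to $T_a$ and $T_a'$, which are independent of the environment on the levels $\ge a$. By Step 1, $J=\#\{j\colon k_j\le n\}$ is stochastically dominated by a geometric variable with mean $Cn^{\beta/2}$. Jensen's inequality gives
\[
\Big\|\sum_{0\le x_1\le n}Q(x)^2\Big\|_r\le n^{(3-d)_+/2+o(1)} .
\]
This proves the first assertion of the lemma, and the second for $d\le3$.

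\emph{Step 3: late collisions for $d\ge4$.} We first note that
\begin{equation}\label{local}
\sup_zP(Z_k=z)\le k^{-\frac{d-1}2+o(1)} .
\end{equation}
Indeed, fix $\delta>0$. Outside an event of probability negligible in $k$, the point $Z_k$ is within $(\log k)^2$ of some $Y_i$ with $|i-qk|\le k^{1/2+\delta}$. The local limit theorem gives $\sup_yP(Y_i=y)\le Ci^{-d/2}$, and \eqref{local} follows.

Up to a negligible error, we may assume that both walks are regular and that $J\le n^\epsilon$. Suppose there is a collision in $[n^{1-\epsilon},n]$. Then $k_j+n^{1-2\epsilon}\le k_{j+1}\le n$ for some $j<n^\epsilon$. Put $a=k_j$ and $k=k_{j+1}-1$. By regularity and the definition of $k_{j+1}$:
\begin{itemize}
\item $Z_{a+m}$ and $Z'_{a+m}$ are within $Cm^2$ of $Z_a$ and $Z_a'$, respectively;
\item $X[T_{a+m},T_k]$ and $X'[T'_{a+m},T'_k]$ stay above level $a$ and are disjoint;
\item the walks have a common site with level in $[k-m,k+1]$, so $|Z_k-Z_k'|\le Cm^2$.
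\end{itemize}
Condition on $k_j=a$ and on the paths up to $T_a,T_a'$. Apply the quenched Markov property at $T_{a+m},T'_{a+m}$, and sum over the $m^C$ possible positions at these times. What remains is an event for two disjoint paths above level $a$, where the environment is unexplored. Its probability can thus be computed in independent environments. By \eqref{local}, the probability of the event for a given $j$ is at most
\[
m^C\sum_{l\ge n^{1-2\epsilon}/2}l^{-\frac{d-1}2+o(1)}\le n^{(1-2\epsilon)\frac{3-d}2+o(1)} .
\]
There are at most $n^\epsilon$ values of $j$ and at most $n^\epsilon$ collisions. This gives the second assertion. \qed

\end{document}
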